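\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
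\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Degree rigidity for the plane Cremona group]{Degree rigidity for rational actions of the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complex projective variety of arbitrary dimension and let $\rho$ be a non-trivial homomorphism from the plane Cremona group $\Cr_2(\C)$ to $\Bir(M)$. We show that if $\rho$ is algebraic, then the ratio $\deg\rho(f)/\deg f$ lies between two positive constants. This answers a question of Urech. Without any assumption on $\rho$, the same holds on every finitely generated subgroup. In particular, every non-trivial homomorphism from $\Cr_2(\C)$ to $\Bir(M)$ preserves the first dynamical degree and the growth type of each element. We also prove that Gizatullin's embedding of $\Cr_2(\C)$ into $\Cr_5(\C)$ preserves degrees exactly.
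\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Rational actions and degrees}
We write $\Cr_n(k)$ for the group of birational transformations of $\p^n$ over a field $k$, and $\Cr_n=\Cr_n(\C)$. Throughout, $M$ is a smooth irreducible complex projective variety of dimension $n$ with an ample divisor $H$. The {\it degree} of $F\in\Bir(M)$ is
\[
\deg F=F^*H\cdot H^{n-1}.
\]
Changing $H$, or replacing $M$ by another birational model, changes this function by a factor that lies between two positive constants (\cite{DS}, \cite[Theorem 1]{Dang}). The {\it first dynamical degree} $\lambda_1(F)=\lim_m(\deg F^m)^{1/m}$ does not depend on these choices.

This paper is about homomorphisms $\rho\colon\Cr_2\to\Bir(M)$. Following \cite{Urech}, we call $\rho$ {\it algebraic} if it restricts to a morphism on $\PGL_3(\C)$. There are many such homomorphisms.

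\begin{example}
The group $\Cr_2$ acts on the products and symmetric powers of $\p^2$ and on its tensor and jet bundles. Any action gives rise to new ones by the same constructions.
\end{example}

\begin{example}\label{ex:giz}
Gizatullin \cite{Giz} extended the actions of $\PGL_3(\C)$ on the spaces of conics, cubics and quartics to rational actions of $\Cr_2$. In the case of conics one obtains a homomorphism $\Phi\colon\Cr_2\to\Cr_5$. These extensions are given on generators. They are not the naive action on curves, which does not preserve the degree of a curve.
\end{example}

The following homomorphism is not algebraic.

\begin{example}\label{ex:der}
Let $a_1,a_2,\ldots\in\C$ be algebraically independent over $\Q$, and let $\partial\colon\C\to\C(w)$ be a derivation with $\partial(a_j)=w^j$. The ring homomorphism $a\mapsto a+\epsilon\,\partial(a)$ from $\C$ to $\C(w)[\epsilon]/(\epsilon^2)$ lets $\Cr_2$ act on the points $(x_0+\epsilon x_1,y_0+\epsilon y_1)$. This gives a homomorphism $\Cr_2\to\Cr_5$. It sends the translation $(x+a_j,y)$ to the map $(x_0+a_j,x_1+w^j,y_0,y_1,w)$, which has degree $j$.
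\end{example}

\subsection{Previous results}
The homomorphisms $\Cr_2\to\Bir(M)$ with $\dim M\leq2$ are known by work of D\'eserti \cite{Des} and Cantat \cite{Can}. Urech \cite{Urech} classified the algebraic homomorphisms for $\dim M=3$. He read off from the classification that $\deg\rho(f)$ is comparable to $\deg f$ in that case, and he asked how the two degrees are related in general. For Gizatullin's homomorphism he proved $\deg f\leq\deg\Phi(f)$, with equality for polynomial automorphisms, and he suggested on the basis of computations that equality might always hold.

For algebraic homomorphisms in arbitrary dimension, it is observed in \cite{Urech} that one can bound $\deg\rho(f)$ by writing $f$ as a product of quadratic maps. This bound is exponential in $\deg f$, because it ignores the cancellations that occur when the factors are composed.

\subsection{Algebraic homomorphisms}
Our first result answers Urech's question in every dimension.

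\begin{theorem}\label{thm:alg}
Let $\rho\colon\Cr_2\to\Bir(M)$ be a non-trivial algebraic homomorphism. There is a constant $C>0$ such that
\[
C^{-1}\deg f\leq\deg\rho(f)\leq C\deg f\qquad\text{for all } f\in\Cr_2.
\]
\end{theorem}

\subsection{Abstract homomorphisms}
By Example \ref{ex:der}, there is no uniform constant for homomorphisms of abstract groups. It turns out that this failure requires infinitely many independent coefficients.

\begin{theorem}\label{thm:abs}
Let $\rho\colon\Cr_2\to\Bir(M)$ be any non-trivial group homomorphism. For every subfield $k\subset\C$ of finite transcendence degree over $\Q$ there is a constant $C>0$ such that
\[
C^{-1}\deg f\leq\deg\rho(f)\leq C\deg f\qquad\text{for all } f\in\Cr_2(k).
\]
In particular, such a constant exists for every finitely generated subgroup of $\Cr_2$.
\end{theorem}

For $f\in\Cr_2$, the sequence $\deg f^m$ is bounded or grows linearly, quadratically or exponentially (see \cite{DF}). Applying Theorem \ref{thm:abs} to cyclic subgroups shows that no rational action of $\Cr_2$ can change this behaviour.

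\begin{corollary}\label{cor:dyn}
Let $\rho\colon\Cr_2\to\Bir(M)$ be any non-trivial group homomorphism and let $f\in\Cr_2$. Then
\[
\lambda_1(\rho(f))=\lambda_1(f).
\]
Moreover, $\deg\rho(f)^m$ is bounded, grows linearly, or grows quadratically if and only if the same is true of $\deg f^m$.
\end{corollary}

\begin{remark}
These statements are special to the plane. For $d\geq3$ there are surjective homomorphisms $\Cr_d\to\Z/2\Z$ (\cite{BLZ}). They give non-trivial algebraic homomorphisms whose image is finite.
\end{remark}

\subsection{Gizatullin's homomorphism}
The inequalities behind Theorem \ref{thm:alg} are precise enough to confirm Urech's expectation about Example \ref{ex:giz}.

\begin{theorem}\label{thm:giz}
We have $\deg\Phi(f)=\deg f$ for all $f\in\Cr_2$.
\end{theorem}

\subsection{Outline of the proof}
The proof does not classify actions, and it does not need an equivariant map from $M$ to $\p^2$. We use homotheties to shrink the plane towards a variable point, and we expand the linear system of $\rho(f)$ in the ratio of the homothety. The expansion has a pole of some order $e(f)$. Its leading coefficient is a function on the frame bundle of $\p^2$, and it depends on $f$ only through the differential of $f$ and a scalar factor (Section \ref{sec:lead}). The scalar factor defines a divisor $D_f$ in the plane whose degree determines $e(f)$.

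A theorem of Hed\'en and Zimmermann \cite{HZ} implies that the divisors $D_f$ fit together on all rational surfaces. Hence $e(f)$ is given by a linear formula in the multiplicities of the base points of $f^{-1}$. In Section \ref{sec:est} we deduce
\[
e(\id)\deg f\ \leq\ e(f)\ \leq\ e(\id)+\big(e(\sigma)-e(\id)\big)(\deg f-1),
\]
where $\sigma$ is the standard quadratic involution, and we show that $e(f)$ is comparable to $\deg\rho(f)$. Abstract homomorphisms are brought into this setting in Section \ref{sec:A}.

Degenerating a map to its differential by homotheties is a classical device; see \cite{BZ} for its use in Cremona groups. In Section \ref{sec:A} we find unipotent elements by an uncountability argument, as in \cite{CRX} and \cite{RUS2}. Describing abstract homomorphisms by finite-dimensional algebras goes back to Borel and Tits \cite{BT}; see \cite{Rap} for the case of linear representations.


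\section{Homomorphisms and finite-dimensional algebras}\label{sec:A}

\subsection{Families}
A {\it morphism} from a variety $S$ to $\Bir(M)$ is an algebraic family of birational transformations parametrized by $S$. Morphisms define the Zariski topology on $\Bir(M)$ (see \cite{BF}, \cite{RUS1}). Two morphisms that agree on a dense subset of $S$ are equal. A {\it rational action} of an algebraic group is a homomorphism to $\Bir(M)$ that is also a morphism. A rational action of a connected linear algebraic group becomes regular on a suitable smooth projective model of $M$ (\cite{Weil}, \cite{Sum} and equivariant resolution).

An element of $\Bir(M)$ is {\it unipotent} if it is the image of $1$ under a rational action of $(\C,+)$. This action is then unique, since $\Z$ is dense in $\C$.

\subsection{Points with values in an algebra}\label{ss:points}
Let $k$ be an algebraically closed field of characteristic $0$. Let $A\neq0$ be a finite-dimensional commutative $\C$-algebra, with a ring homomorphism $k\to A$ whose image spans $A$ over $\C$. The image is a $\Q$-vector space, so it is Zariski dense in $A$. A reader who is only interested in Theorems \ref{thm:alg} and \ref{thm:giz} can take $k=A=\C$ and skip Section \ref{ss:abs}.

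We have $A=\C^r\oplus\rad(A)$, and the $r$ projections to $\C$ give field embeddings $\gamma_1,\dots,\gamma_r\colon k\to\C$. If $S\subset\A^m_k$ is open and non-empty, then
\[
S(A)\simeq\prod_{i=1}^r(S\otimes_{\gamma_i}\C)\times\rad(A)^m
\]
is an open subset of the complex vector space $A^m$, and $S(k)$ is dense in it. More generally, let $S$ be an irreducible quasi-projective variety covered by such open sets. By Weil restriction, $S(A)$ is a smooth irreducible complex variety in which $S(k)$ is dense. Birational transformations of $S$ induce birational transformations of $S(A)$. A rational function $\phi$ on $S$ gives, through the $i$-th projection, a rational function $\phi^{(i)}$ on $S(A)$. In particular, $G=\PGL_3(A)$ is a connected linear algebraic group over $\C$.

\begin{definition}
A homomorphism $\rho\colon\Cr_2(k)\to\Bir(M)$ is {\it $A$-algebraic} if its restriction to $\PGL_3(k)$ extends to a rational action of $G=\PGL_3(A)$.
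\end{definition}

We will prove the following in Sections \ref{sec:lead} and \ref{sec:est}.

\begin{theorem}\label{thm:main}
Let $\rho\colon\Cr_2(k)\to\Bir(M)$ be non-trivial and $A$-algebraic. There is a constant $C>0$ such that $C^{-1}\deg f\leq\deg\rho(f)\leq C\deg f$ for all $f\in\Cr_2(k)$.
\end{theorem}

Theorem \ref{thm:alg} is the case $k=A=\C$. In Theorem \ref{thm:abs} we may replace $k$ by its algebraic closure in $\C$. The restriction of $\rho$ to $\Cr_2(k)$ is non-trivial by Lemma \ref{lem:inj}. So Theorem \ref{thm:abs} follows from Theorem \ref{thm:main} and the next proposition.

\begin{proposition}\label{prop:abs}
Let $\rho\colon\Cr_2\to\Bir(M)$ be a non-trivial homomorphism, and let $k\subset\C$ be an algebraically closed subfield of finite transcendence degree. Then the restriction of $\rho$ to $\Cr_2(k)$ is $A$-algebraic for some $A$ and some $k\to A$.
\end{proposition}

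\subsection{Proof of Proposition \ref{prop:abs}}\label{ss:abs}
If $K$ is a finitely generated field over $\C$, then $K^*/\C^*$ embeds into the group of divisors of a normal projective model. Hence every divisible subgroup of $K^*$ lies in $\C^*$. We use this twice.

\begin{lemma}\label{lem:unip}
The transformation $\rho(x+1,y)$ is unipotent.
\end{lemma}

\begin{proof}
Let $\mathcal T=\{\rho(x+a,y)\mid a\in\C\}$. This group is uncountable by Lemma \ref{lem:inj}. The neutral component of its closure $\overline{\mathcal T}$ has countable index (\cite[Corollary 4.11]{RUS1}), so it contains a non-trivial element of $\mathcal T$. It is normalized by all $\rho(cx,y)$, so it contains $\mathcal T$. Thus $\overline{\mathcal T}$ is closed, connected and commutative.

Let $K\subset\C(M)$ be the field of invariants of $\overline{\mathcal T}$. We use the following facts about closed connected commutative subgroups from \cite[Sections 3 and 4]{RUS2}. The geometric generic fibre $M_{\overline K}$ is irreducible. The closure $\mathcal G$ of $\mathcal T$ in $\Bir(M_{\overline K})$ is a connected commutative algebraic group over $\overline K$. An element that is unipotent on $M_{\overline K}$ is unipotent on $M$. It is therefore enough to show that $\mathcal G$ is unipotent.

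The group $\mathcal G$ and its action are defined over a finite extension $K'$ of $K$, which we may enlarge freely. The action is faithful and the elements of $\mathcal T$ are defined over $K$, so $\mathcal T\subset\mathcal G(K')$. The map $\rho(2x,y)$ induces a $\C$-automorphism of $K$, which we extend to an automorphism $\theta$ of $\overline K$. Conjugation by $\rho(2x,y)$ then gives a $\theta$-semilinear automorphism $\delta$ of $\mathcal G$, and $\delta$ is multiplication by $2$ on $\mathcal T$.

Let $Q$ be the largest quotient of $\mathcal G$ that is an abelian variety, and let $Q_0$ be its $K'/\C$-trace. By the Lang--N\'eron theorem \cite{LN}, the group $Q(K')/Q_0(\C)$ is finitely generated. The image of $\mathcal T$ in $Q$ is divisible, so it lies in $Q_0(\C)$. It is also dense, so $Q=Q_0\otimes\overline K$. All group automorphisms of $Q$ are defined over $\C$. Hence $\delta$ acts on $Q_0(\C)$ by an automorphism of the algebraic group $Q_0$. By density this automorphism is multiplication by $2$, which forces $Q_0=0$.

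So $\mathcal G$ is affine. Let now $Q$ be its largest torus quotient, which we may assume to be split over $K'$. The image of $\mathcal T$ in $Q$ is divisible, so it consists of points with coordinates in $\C^*$. As before, squaring is an automorphism of $Q$, so $Q$ is trivial. Thus $\mathcal G$ is unipotent.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:abs}$]
Let $L=\C(M)$, and let $x_{ij}(a)\in\PGL_3(k)$ be the elementary matrices. For $a\neq0$ they are conjugate to $(x+1,y)$. By Lemma \ref{lem:unip} there is a unique rational action $t\mapsto X_{ij}(a,t)$ of $\C$ with $X_{ij}(a,1)=\rho(x_{ij}(a))$. Let $\xi_{ij}(a)\in\Der_\C(L)$ be its infinitesimal generator. The identities
\begin{gather*}
X_{ij}(a+b,t)=X_{ij}(a,t)X_{ij}(b,t),\qquad [X_{ij}(a,s),X_{ij}(b,t)]=\id,\\
[X_{ij}(a,s),X_{jl}(b,t)]=X_{il}(ab,st)\qquad(i,j,l\text{ distinct})
\end{gather*}
hold for $s,t\in\Z$, hence for $s,t\in\C$. So $\xi_{ij}$ is additive and $[\xi_{ij}(a),\xi_{jl}(b)]=\pm\xi_{il}(ab)$, with a fixed sign.

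Put $R=L\otimes_\Q k$, and extend each $\xi_{ij}$ to an $L$-linear map $R\to\Der_\C(L)$. The intersection $S$ of the six kernels has finite codimension over $L$. We claim that $S\cdot S\subset S$. Let $v=\sum\phi_\alpha\otimes a_\alpha$ and $w=\sum\psi_\beta\otimes b_\beta$ be in $S$, and let $m\in M$ be a general point. The vector fields $\sum\phi_\alpha(m)\xi_{ij}(a_\alpha)$ and $\sum\psi_\beta(m)\xi_{jl}(b_\beta)$ vanish at $m$. So their bracket vanishes at $m$, which means that $\xi_{il}(vw)$ does. This proves the claim.

It follows that $I=\{v\in S\mid vR\subset S\}$ is an ideal of $R$ of finite codimension, since it is the kernel of the map $S\to\operatorname{End}_L(R/S)$. Let $A$ be the image of $\C\otimes_\Q k$ in $R/I$. It is non-zero, because the $\xi_{ij}$ are non-zero. The residue fields of $R/I$ are finitely generated over $\C$ and $k^*$ is divisible. Hence $k$ maps into $\C$ in each of them, by embeddings $\gamma_1,\dots,\gamma_r$. Let $\mathfrak m_i$ be the kernel of $\id\otimes\gamma_i\colon\C\otimes_\Q k\to\C$. Then $A$ is a quotient of $\prod_i(\C\otimes_\Q k)/\mathfrak m_i^N$ for some $N$. The space $\mathfrak m_i/\mathfrak m_i^2\simeq\C\otimes_k\Omega_{k/\Q}$ has finite dimension, so $A$ has finite dimension too.

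The maps $\xi_{ij}$ induce $\C$-linear maps on $A$. Choose $a_1,\dots,a_m\in k$ whose images form a basis of $A$. Then
\[
\textstyle\sum_\alpha c_\alpha a_\alpha\longmapsto\prod_\alpha X_{ij}(a_\alpha,c_\alpha)\qquad(c_\alpha\in\C)
\]
is a rational action of $(A,+)$. It sends $a\in k$ to $\rho(x_{ij}(a))$, since a one-parameter group is determined by its generator.

The map $(ax,a^{-1}y)$ is a product of elementary matrices with parameters $\pm1$, $a$ and $-a^{-1}$. Fixed monomial transformations conjugate it to $(ax,y)$ and to $(x,ay)$. So, if $S_0\subset\PGL_3$ denotes the big Bruhat cell, the restriction of $\rho$ to $S_0(k)$ extends to a morphism $S_0(A)\to\Bir(M)$. By density of the $k$-points, this morphism is multiplicative on a dense open subset of $G\times G$. It therefore defines a rational action of $G$ (\cite[Corollary 3.3]{RUS1}). This action agrees with $\rho$ on $S_0(k)$, which generates $\PGL_3(k)$.
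\end{proof}


\section{Leading terms}\label{sec:lead}

In this section and the next, $\rho\colon\Cr_2(k)\to\Bir(M)$ is non-trivial and $A$-algebraic. After changing the model, we assume that $G=\PGL_3(A)$ acts regularly on $M$. We denote an element of $G$ and the corresponding automorphism of $M$ by the same letter.

We use affine coordinates $[1:x:y]$ on $\p^2$, with origin $o$, so that $\sigma=(1/x,1/y)$. The group $\PGL_3$ contains the translations $T_p$, the group $\GL_2$, and the group $U$ of the maps
\[
u_{a,b}=\Big(\frac{x}{1+ax+by},\frac{y}{1+ax+by}\Big).
\]
For $t\in\C^*\subset A^*$, let $h_t=(tx,ty)\in G$. It commutes with $\GL_2(A)$, and $h_t^{-1}u_{a,b}h_t=u_{ta,tb}$.

\subsection{The order of a linear system}
The group $\SL_3(A)$ has trivial Picard group and no non-trivial characters. So every line bundle on $M$ has a unique $\SL_3(A)$-linearization (\cite{KKLV}). The kernel of the surjection $\SL_3(A)\to G$ has exponent $3$. Hence the cube of any line bundle is $G$-linearized.

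We call a rational map $\Theta\colon M\dashrightarrow\p^N$ {\it admissible} if $\LL=\Theta^*\OO(1)$ is a cube. In this case $\Theta\circ F$ is admissible for all $F\in\Bir(M)$. The map $\Theta$ is given by a vector $\zeta\in H^0(M,\LL)^{N+1}$ whose zero locus has codimension at least $2$, and $\zeta$ is unique up to a scalar.

\begin{definition}
Let $V\subset H^0(M,\LL)$ be the $G$-module generated by the coordinates of $\zeta$. The {\it order} of $\Theta$ is the integer $e=e(\Theta)$ such that $-e$ is the lowest weight of $h_t^*$ on $V$.
\end{definition}

Equivalently, $(gh_t)^*\zeta$ has a pole of order $e$ at $t=0$ for general $g\in G$.

\begin{lemma}\label{lem:order}
Let $\Theta$ be admissible.
\begin{enumerate}
\item The weights of $h_t^*$ on $V$ lie in $[-e,2e]$. In particular, $e\geq0$.
\item We have $e\leq C_0\,\LL\cdot H^{n-1}$, where $C_0$ does not depend on $\Theta$.
\item For every $F\in\Bir(M)$, the function $\alpha\mapsto e(\Theta\circ\alpha\circ F)$ on $G$ attains its maximum on a dense open subset.
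\end{enumerate}
\end{lemma}

\begin{proof}
In homogeneous coordinates, $h_t=\diag(t^{-1},1,1)$. It has three diagonal conjugates, and their product is the identity. On a common eigenvector in $V$, the three weights are at least $-e$ and have sum $0$. This proves (1).

Let $\kappa(t)=\diag\big(t^{-1},(t-1)^{-1},(t+1)^{-1}\big)$. This is a morphism from $\p^1\setminus\{0,\pm1\}$ to $G$. We claim that for general $(g,m)\in G\times M$, the map
\begin{equation}\label{eq:curve}
\p^1\to\p^N,\qquad t\mapsto\Theta(g\kappa(t)m)
\end{equation}
has degree $3e$. It is given by the vector $((g\kappa(t))^*\zeta)(m)$, which is regular on $\p^1\setminus\{0,\pm1\}$. The vector has no zero there, because a one-parameter family of translates of the zero locus of $\zeta$ misses the general point $m$. Near each of the points $0,\pm1$, the map $\kappa$ is a conjugate of $h$, evaluated at a local parameter, times a regular map to $G$. So the vector has a pole of order exactly $e$ at each of them. This proves the claim.

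For general $(g,m)$, the curves $t\mapsto g\kappa(t)m$ in $M$ have a fixed numerical class $\Gamma$, and the claim gives $3e\leq\LL\cdot\Gamma$. Intersection with $H^{n-1}$ is positive on non-zero pseudo-effective divisor classes, so (2) follows.

Finally, the degree of a map $\p^1\to\p^N$ in a family is constant on a dense open set and can only drop under specialization. Applying this to \eqref{eq:curve} for the maps $\Theta\circ\alpha\circ F$ gives (3).
\end{proof}

\subsection{Poles of the quadratic vector fields}\label{ss:poles}
Consider the maps
\[
\tau_a=\Big(\frac{x}{1+ax},y\Big),\quad\tau'_a=\Big(x,\frac{y}{1+ay}\Big),\quad\mu_a=(x,(1+ax)y),\quad\nu_b=(x,y+bx).
\]
The map $\tau_a$ is the conjugate of $T_{(a,0)}$ by $(1/x,y)$, the map $\tau'_a$ is the conjugate of $\tau_a$ by $(y,x)$, and $\mu_a=u_{-a,0}\tau_a$. Applying $\rho$ to these formulas defines morphisms $A\to\Bir(M)$, which we denote by the same letters. The relations of Lemma \ref{lem:rel} hold in $\Bir(M)$ for parameters in $k$. By density they hold for parameters in $A$.

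For $a\in A$, let $\xi_a$, $\xi'_a$, $\eta_a$ and $\partial_a$ be the derivatives at $t=0$ of $\tau_{ta}$, $\tau'_{ta}$, $\mu_{ta}$ and $\nu_{ta}$. They are rational vector fields on $M$ that depend $\C$-linearly on $a$. The fields $\partial_a$ and $\eta_a-\xi_a$ come from the Lie algebra of $G$, so they are regular.

\begin{lemma}\label{lem:poles}
Every prime divisor of $M$ along which some $\xi_a$ or $\xi'_a$ has a pole is invariant under $\GL_2(A)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ and $\mathcal P'$ be the finite sets of poles of the $\xi_a$ and of the $\xi'_a$ respectively. Then $\mathcal P$ is also the set of poles of the $\eta_a$. The map $(y,x)$ exchanges $\mathcal P$ and $\mathcal P'$. Diagonal matrices preserve both sets, by Lemma \ref{lem:rel}(1).

Differentiating Lemma \ref{lem:rel}(2) in $a$ gives, for $b\in\C$,
\[
(\nu_b)_*\xi'_a=\xi'_a+b\,\eta_a+b\,(\nu_b)_*\eta_a.
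\]
Differentiating at $b=0$ gives $2\eta_a=\pm[\partial_1,\xi'_a]$. So $\mathcal P\subset\mathcal P'$, and by symmetry $\mathcal P=\mathcal P'$.

Differentiating Lemma \ref{lem:rel}(3) in $a$ shows that $(\nu_b)_*\eta_a-\eta_a$ is additive in $b\in A$. It depends rationally on $b$, so it is linear in $b$. It is therefore equal to its derivative $\pm[\partial_b,\eta_a]$. Hence the poles of $(\nu_b)_*\eta_a$ lie in $\mathcal P$, which means that $\nu_b$ preserves $\mathcal P$.

The diagonal matrices, the $\nu_b$ and $(y,x)$ generate $\GL_2(A)$. This group is connected, so it preserves each element of $\mathcal P$.
\end{proof}

For $P\in\mathcal P$, let $b_P-1$ be the largest order of a pole of some $\xi_a$ or $\xi'_a$ along $P$. Put
\[
B=\sum_{P\in\mathcal P}b_PP,\qquad\mathcal V=H^0\big(M,T_M(B-B_{\rm red})\big).
\]
By Lemma \ref{lem:poles}, $\mathcal V$ is a finite-dimensional $\GL_2(A)$-module. It contains the $\xi_a$, the $\xi'_a$ and all regular vector fields. If $\beta$ is a local equation of $B$, then
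\begin{equation}\label{eq:beta}
\beta\xi\ \text{ and }\ \xi(\beta)\ \text{ are regular for all }\xi\in\mathcal V.
\end{equation}

\subsection{The leading term}
Let $\Theta$ be admissible. By Lemma \ref{lem:order}(1) we can write
\[
t^e(gh_t)^*\zeta=\sum_{j=0}^{3e}t^jz_j(g),
\]
where the $z_j\colon G\to H^0(M,\LL)^{N+1}$ are morphisms and $z_0\neq0$. Define
\[
Z=\sum_{P\in\mathcal P}n_PP,\qquad n_P=\min_{j,g}\big(\ord_Pz_j(g)+jb_P\big),
\]
where the order of a vector is the least order of its coordinates. Since $\zeta=\sum_jz_j(\id)$ vanishes along no divisor,
\begin{equation}\label{eq:Z}
0\leq Z\leq3eB.
\end{equation}
The coordinates of $z_0(g)$ are sections of $\LL(-Z)$.

Let $\Fr$ be the frame bundle of $\p^2_k$. Its points are the pairs formed by a point of the plane and a basis of the tangent space at that point. The orbit map of the standard frame at $o$ identifies $\Fr$ with $\PGL_3/U$. Over $\A^2$ we write frames as $(p,l)$ with $l\in\GL_2$; this is the class of $T_pl$. The group $\Cr_2(k)$ acts birationally on $\Fr$, and hence on $\Fr(A)$, by $f(p,l)=(f(p),df_p\,l)$. This action commutes with the right action of $\GL_2$. We regard a rational pluricanonical form $\omega=\phi\,(dx\wedge dy)^w$ of weight $w\in\Z$ as the rational function $\phi(p)\det(l)^w$ on $\Fr$.

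For $u\in U(A)$, the element $h_t^{-1}uh_t$ tends to the identity as $t\to0$. Hence $z_0(gu)=z_0(g)$, and $z_0$ descends to a non-zero morphism
\[
\ini(\Theta)\colon\Fr(A)\to H^0(M,\LL(-Z))^{N+1}\subset H^0(M,\LL)^{N+1}.
\]
We call it the {\it leading term} of $\Theta$. For $\theta\in\Fr(A)$ and $l\in\GL_2(A)$ we have
\begin{equation}\label{eq:homog}
\ini(\Theta)(\theta l)=l^*\ini(\Theta)(\theta),\qquad\ini(\Theta)(\theta h_t)=t^{-e}\ini(\Theta)(\theta).
\end{equation}

\begin{proposition}\label{prop:key}
Let $\Theta$ be admissible and let $q\in\PGL_3(k)\cup\{\sigma\}$. Mark the objects attached to $\Theta'=\Theta\circ\rho(q)$ with a prime. Then there is an isomorphism $\LL'(-Z')\simeq\LL(-Z)$ under which
\[
\ini(\Theta')=\omega_1^{(1)}\cdots\omega_r^{(r)}\cdot\big(\ini(\Theta)\circ q\big).
\]
Here $\omega_i=1$ if $q$ is linear. If $q=\sigma$, then $\omega_i=x^{a_i}y^{b_i}(dx\wedge dy)^{w_i}$ for some integers $a_i,b_i,w_i$.
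\end{proposition}

\begin{proof}
If $q$ is linear, we can take $\LL'=\LL$ and $\zeta'=q^*\zeta$. Then $z'_j(g)=z_j(qg)$ and the statement is clear. Assume from now on that $q=\sigma$.

\smallskip
{\it Step 1: rescaling $\sigma$.} Let $G_0\subset G$ be the affine open set of the elements $g=T_plu$ with $p=(p_1,p_2)\in(A^*)^2$, $l\in\GL_2(A)$ and $u=u_{a,b}\in U(A)$. Put $g^\sigma=T_{\sigma(p)}\,d\sigma_p\,l\,u$. The map $g\mapsto g^\sigma$ is an automorphism of the variety $G_0$ that lifts the action of $\sigma$ on frames. Parts (1) and (4) of Lemma \ref{lem:rel} give
\begin{equation}\label{eq:rescale}
\rho(\sigma)\,g\,h_t=g^\sigma h_t\,F_{g,t},\qquad F_{g,t}=u_{ta,tb}^{-1}\,\big(l^{-1}\tau_{t/p_1}\tau'_{t/p_2}\,l\big)\,u_{ta,tb}.
\end{equation}
Each of the three factors of $F_{g,t}$ is a one-parameter group in $t\in\C$. Its generator lies in $\mathcal V$ and depends regularly on $g$. Pulling back by $(g,m,t)\mapsto(g,F_{g,t}(m),t)$ defines an automorphism $F^*$ of $\C(G_0\times M)[[t]]$. By Taylor's formula, $F^*$ is a product of three operators $\exp(t\xi)$ with $\xi\in\OO(G_0)\otimes\mathcal V$.

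\smallskip
{\it Step 2: an invariant subring.} Let $M_0\subset M$ be an affine open set on which $\LL$ and $\LL'$ are trivial and on which $B$, $Z$, $Z'$ have equations $\beta$, $\psi$, $\psi'$. Put $R=\OO(G_0\times M_0)$ and $s=t/\beta$, so that $R[[s]]\subset\C(G_0\times M)[[t]]$. For $\xi$ as above and $\phi\in R$ we have
\[
t\xi(\phi)=s\cdot(\beta\xi)(\phi),\qquad t\xi(s)=-s^2\,\xi(\beta).
\]
By \eqref{eq:beta}, the derivation $t\xi$ maps $s^jR[[s]]$ into $s^{j+1}R[[s]]$ for all $j\geq0$. So $F^*$ restricts to an automorphism of $R[[s]]$ that is the identity modulo $s$.

\smallskip
{\it Step 3: comparison.} By the definition of $Z$, the vector
\[
z=\psi^{-1}t^e(gh_t)^*\zeta=\sum_j\psi^{-1}\beta^jz_j(g)\,s^j
\]
has its coordinates in $R[s]$. Its zero locus in $G_0\times M_0\times\A^1$ has codimension at least $2$. Indeed, where $\beta s\neq0$ this follows from the same property of $\zeta$. The vector $z$ does not vanish along $s=0$, because $z_0\neq0$. It does not vanish along a component of $\beta=0$, by the definition of the $n_P$.

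Since $R[[s]]$ is flat over $R[s]$, no prime of height one in $R[[s]]$ contains all the coordinates of $z$. The same is true for the vector $z'$ attached to $\Theta'$. It is also true for $F^*z^\sigma$, where $z^\sigma$ is obtained from $z$ by substituting $g^\sigma$ for $g$.

By \eqref{eq:rescale}, we have $\Theta'(gh_tm)=\Theta(g^\sigma h_tF_{g,t}(m))$. So $z'$ and $F^*z^\sigma$ are proportional over the fraction field of $R[[s]]$. As $R[[s]]$ is a normal noetherian domain, their ratio is a unit. Reducing modulo $s$, we find that $z'_0(g)/\psi'$ and $z_0(g^\sigma)/\psi$ differ by a unit of $R$.

\smallskip
{\it Step 4: gluing.} These units are uniquely determined, since $z_0\neq0$. So they glue to a nowhere vanishing section of the pull-back of $\LL'(-Z')\otimes\LL(-Z)^{-1}$ to $G_0\times M$. Restricting to a slice $\{g\}\times M$ gives $\LL'(-Z')\simeq\LL(-Z)$. As $M$ is projective, the section is then an invertible function on $G_0$. The variety $G_0$ is the product of $\big((\C^*)^2\times\GL_2(\C)\big)^r$ with an affine space. So this function is a constant times a monomial in the $x^{(i)}$, $y^{(i)}$ and $\det(l)^{(i)}$. We absorb the constant into the isomorphism.
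\end{proof}


\section{Degree estimates}\label{sec:est}

We may assume that $H$ is very ample and that $\OO(H)$ is a cube. Let $\Theta_{\id}\colon M\to\p^N$ be given by a basis of $H^0(M,\OO(H))$. For $f\in\Cr_2(k)$, put $\Theta_f=\Theta_{\id}\circ\rho(f)$, and let $\LL_f$, $Z_f$ and $e(f)$ be the objects attached to $\Theta_f$. Thus $\deg\rho(f)=\LL_f\cdot H^{n-1}$.

For $\alpha\in G$, the maps $\Theta_{\id}\circ\alpha$ and $\Theta_{\id}$ differ by an automorphism of $\p^N$. Hence
\begin{equation}\label{eq:left}
e(\alpha f)=e(f)\qquad\text{for all }\alpha\in\PGL_3(k).
\end{equation}
Moreover, $e(\id)>0$. Otherwise $h_t$ would act trivially on $M$ by Lemma \ref{lem:order}(1), and for $t=2$ this contradicts Lemma \ref{lem:inj}.

\begin{theorem}\label{thm:sharp}
For all $f\in\Cr_2(k)$ we have
\[
e(\id)\deg f\ \leq\ e(f)\ \leq\ e(\id)+\big(e(\sigma)-e(\id)\big)(\deg f-1).
\]
The second inequality is an equality if $f^{-1}$ has no infinitely near base points.
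\end{theorem}

\subsection{A divisor in the plane}
Write $f$ as a product of linear maps and copies of $\sigma$, and apply Proposition \ref{prop:key} to each factor. We obtain an isomorphism
\begin{equation}\label{eq:bundle}
\LL_f(-Z_f)\simeq\LL_{\id}(-Z_{\id})
\end{equation}
and rational pluricanonical forms $\omega_{f,1},\dots,\omega_{f,r}$ on $\p^2_k$ such that
\begin{equation}\label{eq:cocycle}
\ini(\Theta_f)=\omega_{f,1}^{(1)}\cdots\omega_{f,r}^{(r)}\cdot\big(\ini(\Theta_{\id})\circ f\big).
\end{equation}
The isomorphism \eqref{eq:bundle} is unique up to a scalar, and the functions $\omega_{f,i}^{(i)}$ depend on disjoint sets of variables. So each $\omega_{f,i}$ is determined by $f$ up to a scalar. We can therefore define a divisor on $\p^2_k$ by
\[
D_f=\sum_{i=1}^r\dv(\omega_{f,i}).
\]
Note that $D_{\id}=0$.

\begin{lemma}\label{lem:D}
Let $f,q\in\Cr_2(k)$.
\begin{enumerate}
\item We have $\deg D_f=\frac32\big(e(f)-e(\id)\big)$.
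\item If $E$ is an irreducible plane curve that is not contracted by $q$, then $\ord_ED_{fq}=\ord_{q(E)}D_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the sum of the weights of the $\omega_{f,i}$. Then $\deg D_f=-3w$. Evaluating \eqref{eq:cocycle} at $\theta h_t$ and using \eqref{eq:homog} gives $-e(f)=2w-e(\id)$. This proves (1).

By Lemma \ref{lem:HZ}, it is enough to prove (2) when $q$ is linear or $q=\sigma$. In these cases $\omega_{fq,i}=\omega_i\cdot q^*\omega_{f,i}$ up to a scalar, with $\omega_i$ as in Proposition \ref{prop:key}. All zeros and poles of $\omega_i$ are contracted by $q$, and $q$ is a local isomorphism at the generic point of $E$.
\end{proof}

We now extend the definition to all rational surfaces. Let $Y$ be a smooth projective surface over $k$ and $\varphi\colon Y\dashrightarrow\p^2$ a birational map. Every point of $Y$ has a neighbourhood isomorphic to an open subset of $\p^2$. So for every irreducible curve $E'\subset Y$ there are a birational map $\chi\colon\p^2\dashrightarrow Y$ and a plane curve $E$ with $\chi(E)=E'$. Define a divisor $D_\varphi$ on $Y$ by
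\[
\ord_{E'}D_\varphi=\ord_ED_{\varphi\chi}.
\]
By Lemma \ref{lem:D}(2), this does not depend on the choice of $\chi$. A single $\chi$ serves for all but finitely many $E'$, so $D_\varphi$ has finite support. By construction, if $\chi\colon Y'\dashrightarrow Y$ is birational, then $D_{\varphi\chi}$ and $D_\varphi$ correspond wherever $\chi$ is a local isomorphism.

For $p\in Y$, let $\pi$ be the blow-up of $p$ and $E_p$ its exceptional curve. Define an integer $c(\varphi,p)$ by
\[
D_{\varphi\pi}=\pi^*D_\varphi+c(\varphi,p)E_p.
\]
This number is local:
\begin{equation}\label{eq:local}
c(\varphi\chi,p)=c(\varphi,\chi(p))\quad\text{if $\chi$ is a local isomorphism at $p$.}
\end{equation}

\begin{lemma}\label{lem:linear}
Let $f,q\in\Cr_2(k)$. Let $p_1,\dots,p_s$ be the base points of $q^{-1}$, including the infinitely near ones, in an order in which they can be blown up. Let $m_j$ be the multiplicity of $p_j$, and let $\pi_j$ be the composition of the first $j$ blow-ups. Then
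\[
\deg D_{fq}=\deg q\cdot\deg D_f+\sum_{j=1}^sm_j\,c(f\pi_{j-1},p_j).
\]
\end{lemma}

\begin{proof}
Put $\pi=\pi_s$, and let $\mathcal E_j$ be the total transform of the $j$-th exceptional curve. Then $D_{f\pi}=\pi^*D_f+\sum_jc(f\pi_{j-1},p_j)\mathcal E_j$. The map $\eta=q^{-1}\pi$ is a morphism and $D_{fq}=\eta_*D_{f\pi}$. If $\ell$ is the class of a line, then $\eta^*\ell=(\deg q)\,\pi^*\ell-\sum_jm_j\mathcal E_j$. The formula follows from $\deg D_{fq}=D_{f\pi}\cdot\eta^*\ell$.
\end{proof}

\subsection{The upper bound}
Put $c_0=\frac12\big(e(\sigma)-e(\id)\big)$.

\begin{lemma}\label{lem:c}
We have $c(\varphi,p)\leq c_0$ for all $\varphi$ and $p$, with equality if $\varphi$ is a local isomorphism at $p$.
\end{lemma}

\begin{proof}
Let $o_1,o_2,o_3$ be the base points of $\sigma$, and let $\alpha\in\PGL_3(k)$. Lemmas \ref{lem:D} and \ref{lem:linear}, with $q=\alpha\sigma$, give
\begin{equation}\label{eq:quad}
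\tfrac32\big(e(f\alpha\sigma)-e(\id)\big)=2\deg D_f+\sum_{j=1}^3c(f,\alpha(o_j)).
\end{equation}
Take $f=\id$. By \eqref{eq:left}, the sum of $c(\id,\cdot)$ over any three non-collinear points is $3c_0$. Hence $c(\id,p)=c_0$ for all $p\in\p^2$. Together with \eqref{eq:local}, this proves the case of equality.

By \eqref{eq:local}, it is enough to prove the inequality for $\varphi=f\in\Cr_2(k)$ and $p\in\p^2$. Choose $\alpha_0\in\PGL_3(k)$ such that $\alpha_0(o_1)=p$ and such that $f$ is a local isomorphism at $\alpha_0(o_2)$ and $\alpha_0(o_3)$. The elements $\alpha\in\PGL_3(k)$ such that $f$ is a local isomorphism at all three points $\alpha(o_j)$ are dense in $G$. By Lemma \ref{lem:order}(3), one of them satisfies $e(f\alpha_0\sigma)\leq e(f\alpha\sigma)$. By \eqref{eq:quad}, this says that $c(f,p)+2c_0\leq3c_0$.
\end{proof}

The multiplicities $m_j$ of the base points of $f^{-1}$ satisfy Noether's equation $\sum_jm_j=3(\deg f-1)$. Lemma \ref{lem:linear}, applied to the pair $(\id,f)$, and Lemma \ref{lem:c} now give
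\[
\tfrac32\big(e(f)-e(\id)\big)=\deg D_f\leq3c_0(\deg f-1),
\]
with equality if no base point is infinitely near. This is the upper bound in Theorem \ref{thm:sharp}.

\subsection{The lower bound}
Let $J_f$ be the Jacobian divisor of $f$, which has degree $3(\deg f-1)$. The lower bound in Theorem \ref{thm:sharp} follows from Lemma \ref{lem:D}(1) and the next lemma by taking degrees.

\begin{lemma}
We have $D_f\geq\frac12e(\id)\,J_f$.
\end{lemma}

\begin{proof}
Let $W\subset H^0(M,\OO(H))$ be the weight space of $h_t^*$ of weight $-e(\id)$, and let $d=\dim W>0$. The space $W$ is stable under $\GL_2(A)$. For every frame $\theta$, the coordinates of $\ini(\Theta_{\id})(\theta)$ are the projections to $W$ of a basis of $H^0(M,\OO(H))$. They therefore span $W$. Write them as a $d\times(N+1)$ matrix in a basis of $W$, and let $\Delta(\theta)$ be the vector of maximal minors. Then $\Delta$ is regular and vanishes nowhere on $\Fr(A)$.

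Every character of $\GL_2(A)$ is a monomial in the $\det(l)^{(i)}$. So by \eqref{eq:homog} there are integers $n_1,\dots,n_r$ with
\[
\Delta(\theta l)=\prod_i\big(\det(l)^{(i)}\big)^{-n_i}\,\Delta(\theta),\qquad2\sum_in_i=d\,e(\id).
\]
Since $\ini(\Theta_f)$ is regular, \eqref{eq:cocycle} shows that
\begin{equation}\label{eq:minor}
\big(\omega_{f,1}^{(1)}\cdots\omega_{f,r}^{(r)}\big)^d\cdot(\Delta\circ f)
\end{equation}
is regular on $\Fr(A)$.

Let $E$ be an irreducible plane curve. Near the generic point of $E$, the map $f$ is a morphism between open subsets of two affine charts. In these charts,
\[
\Delta(f(p,l))=\prod_i\big(\det(df_p\,l)^{(i)}\big)^{-n_i}\,\Delta(f(p),\id),
\]
and the last factor is regular and nowhere zero. Consider the prime divisor of $\Fr(A)$ formed by the frames whose $i$-th projection lies over $E\otimes_{\gamma_i}\C$. The order of \eqref{eq:minor} along this divisor is $d\ord_E\omega_{f,i}-n_i\ord_EJ_f$. So this number is non-negative. Summing over $i$ and dividing by $d$ proves the lemma.
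\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:bundle} and \eqref{eq:Z},
\[
\deg\rho(f)=H^n+(Z_f-Z_{\id})\cdot H^{n-1}\leq H^n+3e(f)\,B\cdot H^{n-1}.
\]
The divisor $B$ does not depend on $f$. On the other hand, $e(f)\leq C_0\deg\rho(f)$ by Lemma \ref{lem:order}(2). By Theorem \ref{thm:sharp} and since $e(\id)>0$, the ratio $e(f)/\deg f$ lies between two positive constants. Hence so does $\deg\rho(f)/\deg f$. This proves Theorem \ref{thm:main}, and with it Theorems \ref{thm:alg} and \ref{thm:abs}. \qed


\section{Degrees in Gizatullin's example}

The homomorphism $\Phi\colon\Cr_2\to\Cr_5$ is described as follows (\cite{Giz}, \cite[Section 3]{Urech}). The group $\PGL_3(\C)$ acts linearly on $\p^5$ in such a way that the Veronese embedding
\[
v\colon[X:Y:Z]\mapsto[X^2:Y^2:Z^2:YZ:XZ:XY]
\]
is equivariant, and
\[
\Phi(\sigma)=[x_1x_2:x_0x_2:x_0x_1:x_0x_3:x_1x_4:x_2x_5].
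\]

\begin{proof}[Proof of Theorem $\ref{thm:giz}$]
The map $\Phi(\sigma)$ is defined at the general point of $v(\p^2)$, and $\Phi(\sigma)\circ v=v\circ\sigma$. By composition, every $\Phi(f)$ is defined at the general point of $v(\p^2)$.

We apply Section \ref{sec:est} with $k=A=\C$, $M=\p^5$ and $\OO(H)=\OO(3)$. Let $\delta=\deg\Phi(f)$, so that $\LL_f=\OO(3\delta)$, and let $\zeta$ be the vector of sections that defines $\Theta_f$. Lift $h_t$ to $\diag(t^{-2/3},t^{1/3},t^{1/3})\in\SL_3(\C)$. The weights of $x_0,\dots,x_5$ are then
\[
-\tfrac43,\ \tfrac23,\ \tfrac23,\ \tfrac23,\ -\tfrac13,\ -\tfrac13.
\]
So the lowest weight on $H^0(\p^5,\OO(3\delta))$ is $-4\delta$, and its weight space is spanned by $x_0^{3\delta}$. The coefficient of $x_0^{3\delta}$ in $g^*\zeta$ is the value of $\zeta$ at $v(g(o))$, which is non-zero for general $g$. Hence
\[
e(f)=4\deg\Phi(f).
\]
In particular, $e(\id)=4$ and $e(\sigma)=8$. Both bounds in Theorem \ref{thm:sharp} are therefore equal to $4\deg f$, and $\deg\Phi(f)=\deg f$.
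\end{proof}


\appendix
\section{Relations and factorizations in the plane Cremona group}

Let $k$ be an algebraically closed field of characteristic $0$. By the theorem of Noether and Castelnuovo, $\PGL_3(k)$ and $\sigma$ generate $\Cr_2(k)$.

\begin{lemma}\label{lem:inj}
A non-trivial homomorphism from $\Cr_2(k)$ to a group is injective on $\PGL_3(k)$.
\end{lemma}

\begin{proof}
The group $\PGL_3(k)$ is simple, so otherwise it lies in the kernel. We have $\sigma^2=\id$ and $(\sigma\alpha)^3=\id$ for $\alpha=(1-x,1-y)$. So $\sigma$ lies in the kernel too.
\end{proof}

\begin{lemma}\label{lem:rel}
The maps defined in Section $\ref{ss:poles}$ satisfy the following relations.
\begin{enumerate}
\item The map $(a,b)\mapsto\tau_a\tau'_b$ is a homomorphism. For $\delta=(cx,c'y)$ we have $\delta^{-1}\tau_a\tau'_b\,\delta=\tau_{ca}\tau'_{c'b}$.
\item $\nu_b\,\tau'_a=\mu_{ab}\,\tau'_a\,\nu_b\,\mu_{ab}$.
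\item $[\nu_{b+c},\mu_a]=[\nu_b,\mu_a]\,[\nu_c,\mu_a]$, where $[\nu,\mu]=\nu\mu\nu^{-1}\mu^{-1}$.
\item $\sigma\,T_p=T_{\sigma(p)}\,d\sigma_p\,\tau_{1/p_1}\tau'_{1/p_2}$ for $p=(p_1,p_2)\in(k^*)^2$, where $d\sigma_p=\diag(-p_1^{-2},-p_2^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. Both sides of (2) are equal to $\big(x,\frac{y}{1+ay}+bx\big)$. For (3), one computes $[\nu_b,\mu_a]=(x,y-abx^2)$. Part (4) follows from
\[
\frac1{p_1+x}=\frac1{p_1}-\frac1{p_1^2}\cdot\frac{x}{1+x/p_1}.\qedhere
\]
\end{proof}

Hed\'en and Zimmermann \cite[Theorem 1]{HZ} proved that the group of transformations that map the line $\{x=y\}$ birationally to itself is generated by its linear elements and $\sigma$. We use their theorem in the following form.

\begin{lemma}\label{lem:HZ}
Let $q\in\Cr_2(k)$ and let $E$ be an irreducible curve that is not contracted by $q$. Then $q=q_m\cdots q_1$, where each $q_j$ is linear or equal to $\sigma$, and where no partial product $q_j\cdots q_1$ contracts $E$.
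\end{lemma}

\begin{proof}
Start with any factorization into linear maps and copies of $\sigma$. Suppose that some partial product contracts $E$. Let $i$ be the first and $j<m$ the last index for which this happens. The curve $q_{i-1}\cdots q_1(E)$ is contracted by $q_i=\sigma$, and the curve $q_{j+1}\cdots q_1(E)$ is contracted by $q_{j+1}^{-1}=\sigma$. So both curves are lines, and $q_{j+1}\cdots q_i$ maps the first one birationally to the second. After composition with linear maps on both sides, this transformation preserves $\{x=y\}$. Factoring it by the theorem of Hed\'en and Zimmermann gives the required factorization of $q$.
\end{proof}


\end{document}
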